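\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumptions}{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{{\bf n}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\io}{\int_\Omega}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Blow-up without symmetry in the fully parabolic Keller--Segel system with saturation mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fully parabolic Keller--Segel system in which the diffusive and the chemotactic velocities saturate, at speeds $1$ and $\chi$ respectively. The domain is any smooth bounded subset of $\R^d$, $d\ge2$. For $\chi>1$ and a wide class of saturation functions, we prove that classical solutions break down in finite time once a given amount of mass, however small, lies in a small enough ball. No symmetry is needed and the initial signal is arbitrary. For the model of Bellomo, Bellouquid, Nieto and Soler we obtain that: 1) if $\chi>1$ the density blows up in finite time for an open and dense set of data, 2) if $\chi\le1$ all solutions are global, 3) if $\chi=1$ blow-up in infinite time can occur. The main tool is a superlinear lower bound for the force that a density exerts on itself in terms of its potential energy.
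\end{abstract}

\section{Introduction}
This article deals with the formation of singularities in chemotaxis systems of the form
\begin{equation}
\label{general}
u_t=\dv\big(u\,\psi(\nabla u/u)-\chi\,u\,\sigma(\nabla v)\big),\qquad
\tau v_t=\Delta v-v+u,
\end{equation}
where $\tau,\chi>0$ and the vector fields $\psi,\sigma$ are bounded. Here $u$ is a density of cells and $v$ is the concentration of the signal that they emit. The main example is
\begin{equation}
\label{rel}
u_t=\dv\left(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}-\chi\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\right),\qquad
\tau v_t=\Delta v-v+u,
\end{equation}
which we call the relativistic model, as its diffusion term is that of the relativistic heat equation \cite{Rosenau,Brenier}. Systems of this type were proposed by Bellomo, Bellouquid, Nieto and Soler \cite{BBNS10} so that cells move at finite speed. A basic question is whether this also removes the blow-up of the classical Keller--Segel system. As reported in \cite{BW1}, global existence was conjectured in \cite{BBNS12}.

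Bellomo and Winkler addressed the question for a parabolic--elliptic simplification, in which the second equation is replaced by $0=\Delta v-\mu+u$, and for radial solutions in a ball. When $d\ge2$ they proved that such solutions are global and bounded if $\chi<1$ \cite{BW1} and that some of them blow up if $\chi>1$ \cite{BW2}. Their blow-up proof uses the scalar equation satisfied by the mass contained in a ball. The same is true of later results on related models, such as \cite{CMY,Winkler22}. This reduction is lost if either the symmetry or the elliptic simplification is dropped. To our knowledge, whether \eqref{rel} has any solution that blows up was an open problem, even in the radial case. We settle it in every domain and every dimension $d\ge2$.

Our starting point is the view of flux saturation developed by Calvo \cite{Calvo}, after Rosenau \cite{Rosenau}. An equation $u_t=\dv(u\,\psi(\nabla u/u))$ is read as a continuity equation with bounded velocity, and its qualitative behavior is decided by the saturation speed rather than by the particular $\psi$. We apply this idea to \eqref{general}, where two saturated velocities compete. If $\chi>1$, attraction outruns diffusion wherever $|\nabla v|$ is large, no matter what $\nabla u$ does. As a result, the potential energy of the population grows at a rate comparable to $\io u|\nabla v|$. What remains is to show that this rate is superlinear in the energy, for densities of arbitrary shape. We do so in Proposition \ref{main}, which is the core of the paper. The outcome is as follows.
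\begin{enumerate}
\item If $\chi>1$, a large potential energy forces breakdown in finite time. So does the concentration of any fixed amount of mass, whatever the initial signal is.
\item For \eqref{rel}, breakdown always means that $u$ becomes unbounded. Hence blow-up is generic when $\chi>1$.
\item The condition $\chi>1$ is sharp for \eqref{rel}. Solutions are global if $\chi\le1$, although they need not be bounded if $\chi=1$.
\end{enumerate}

Several ideas come from elsewhere. Winkler \cite{Winkler13} obtained blow-up for radial solutions of the classical fully parabolic system from a superlinear differential inequality for the free energy; we use the same kind of argument with another functional. The proof of Proposition \ref{main} passes to an extremal density and applies a maximum principle to the first variation. This device was introduced by Eiderman, Nazarov and Volberg \cite{ENV} in the study of Riesz transforms. Further sources are indicated where they are used.

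The paper is organized as follows. Section \ref{results} contains the assumptions, the main results and some examples. Section \ref{linear} collects what we need from the linear theory. In Section \ref{force} we prove two functional inequalities, from which blow-up is deduced in Section \ref{blow}. Section \ref{wp} treats the well-posedness of \eqref{rel} and shows that gradients remain bounded as long as $u$ does. The range $\chi\le1$ is studied in Section \ref{sub}.

We close with some notation. Throughout, $\Omega\subset\R^d$ is a bounded connected open set with $C^\infty$ boundary, $d\ge2$, and $\n$ is its outer unit normal. We write $Q_T=(0,T)\times\Omega$ and $\jp r=\sqrt{1+|r|^2}$. The open ball of center $x$ and radius $r$ is $B(x,r)$, or $B_r$ if $x=0$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $(f,g)_{H^1}=\io(\nabla f\cdot\nabla g+fg)$. The letters $c,C$ stand for positive constants that may change from line to line.

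\section{Structure assumptions and main results}
\label{results}
We complete \eqref{general} with the conditions
\begin{equation}
\label{bc}
\big(\psi(\nabla u/u)-\chi\sigma(\nabla v)\big)\cdot\n=\partial_\n v=0\quad\mbox{on }\partial\Omega,\qquad (u,v)|_{t=0}=(u_0,v_0).
\end{equation}
A \emph{classical solution} on $[0,T)$ is a pair $u>0$, $v\ge0$ of functions on $[0,T)\times\overline\Omega$, of class $C^1$ in $t$ and $C^2$ in $x$, that satisfies \eqref{general} and \eqref{bc} pointwise. Its mass $\io u(t)$ is constant in time.

\begin{Assumptions}
\label{as}
Let $\psi,\sigma\in C^1(\R^d,\R^d)$ be such that:
\begin{enumerate}
\item $|\psi(r)|\le1$ for every $r\in\R^d$.
\item $\big|\sigma(r)-r/|r|\big|\to0$ as $|r|\to\infty$.
\end{enumerate}
\end{Assumptions}

The second item is the saturation condition of \cite{Calvo}. Note that no monotonicity is required. Our first result is stated in terms of the potential energy
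\begin{equation}
\label{energy}
\E(u,v)=2\io uv-\|v\|_{H^1}^2 .
\end{equation}

\begin{Theorem}
\label{T1}
Let Assumptions \ref{as} hold and let $\chi>1$, $\tau>0$, $m>0$. Let $(u,v)$ be a classical solution of \eqref{general}, \eqref{bc} on $[0,T)$ with $\io u_0\le m$. Then:
\begin{enumerate}
\item (\emph{large energy}) There are $\theta>0$ depending only on $d$, and $E_*,C>0$ depending only on $\Omega,\sigma,\chi,\tau,m$, such that
$$
\E(u_0,v_0)\ge E_*\quad\mbox{implies}\quad T\le C\,\E(u_0,v_0)^{-\theta}.
$$
\item (\emph{concentrated mass}) Given $x_0\in\Omega$ and $\delta,K,T_0>0$, there is $\ell>0$, depending only on these and on $\Omega,\sigma,\chi,\tau,m$, such that
$$
\int_{B(x_0,\ell)}u_0\ge\delta\quad\mbox{and}\quad\|v_0\|_{H^1}\le K\qquad\mbox{imply}\qquad T\le T_0 .
$$
\end{enumerate}
\end{Theorem}

For the relativistic model we can say more. In this case $\psi(r)=\sigma(r)=r/\jp r$, and the boundary conditions reduce to $\partial_\n u=\partial_\n v=0$. We call $(u_0,v_0)$ \emph{admissible} if $u_0,v_0\in C^3(\overline\Omega)$, $u_0>0$ and $v_0\ge0$ in $\overline\Omega$, and $\partial_\n u_0=\partial_\n v_0=0$.

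\begin{Theorem}
\label{T2}
Let $\chi,\tau>0$. For admissible data, \eqref{rel}, \eqref{bc} has a unique classical solution on a maximal interval $[0,T_{\max})$. Moreover:
\begin{enumerate}
\item (\emph{continuation}) If $T_{\max}<\infty$, then $\limsup_{t\to T_{\max}}\|u(t)\|_\infty=\infty$.
\item (\emph{generic blow-up}) Let $\chi>1$ and $T_0>0$. The data for which $T_{\max}\le T_0$ contain an open and dense subset of the set of admissible data, in the topology of $L^1(\Omega)\times H^1(\Omega)$. Such data exist with any prescribed mass and any prescribed $v_0$.
\item (\emph{global existence}) If $\chi\le1$, then $T_{\max}=\infty$. The density is bounded if $\chi<1$, and $\|u(t)\|_\infty\le Ce^{Ct}$ if $\chi=1$.
\item (\emph{blow-up in infinite time}) Let $\chi=1$. Assume either that $\Omega$ is a ball, $d\ge3$ and $m>0$, or that $\Omega\subset\R^2$ is simply connected and $m\in(4\pi,\infty)\setminus4\pi\mathbb N$. Then there are admissible data of mass $m$ for which $\limsup_{t\to\infty}\|u(t)\|_\infty=\infty$.
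\end{enumerate}
\end{Theorem}

We do not describe the singularity. In particular, we do not claim that a Dirac mass is present at time $T_{\max}$. The exponent $\theta$ given by our proof is not meant to be optimal.

\subsection{Examples}
\begin{enumerate}
\item With its physical constants, the diffusion term of \eqref{rel} is
$$
\nu\dv\Big(u\nabla u\big/\sqrt{u^2+(\nu/c)^2|\nabla u|^2}\Big).
$$
After rescaling time, this corresponds to $\psi(r)=Lr/\jp{Lr}$ with $L=\nu/c$. Theorem \ref{T1} applies as soon as the maximal chemotactic speed exceeds $c$, regardless of $\nu$.
\item The functions $r/(1+|r|^p)^{1/p}$, $p\ge1$, which include Wilson's flux limiter, may be used as $\psi$ or as $\sigma$. So may $\tanh(|r|)\,r/|r|$ and the Levermore--Pomraning function $(\coth|r|-1/|r|)\,r/|r|$. See \cite{Calvo} for these models.
\item Linear diffusion, $\psi(r)=r$, is not covered. With it, $\sigma(r)=r/\jp r$ gives bounded solutions for every $\chi$; see \cite{Winkler22} for the parabolic--elliptic case. Thus it is the saturation of the diffusive velocity that makes blow-up possible.
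\end{enumerate}

\section{A summary about the linear Neumann problem}
\label{linear}
Let $G=(1-\Delta)^{-1}$ with homogeneous Neumann conditions, so that
\begin{equation}
\label{weak}
(Gf,g)_{H^1}=\io fg\qquad\mbox{for all }g\in H^1(\Omega).
\end{equation}
The operator $G$ preserves positivity and integrals. It maps $L^p$ into $W^{2,p}$ for $1<p<\infty$, and $C^\alpha(\overline\Omega)$ into $C^{2+\alpha}(\overline\Omega)$ for $0<\alpha<1$.

If $g$ is $C^2$ up to a portion of $\partial\Omega$ on which $\partial_\n g=0$, we may differentiate this relation along the tangent field $\nabla g$. This gives, on that portion,
\begin{equation}
\label{curv}
\partial_\n|\nabla g|^2\le2\kappa|\nabla g|^2,\qquad\mbox{hence}\qquad\partial_\n\jp{\nabla g}\le\kappa\jp{\nabla g},
\end{equation}
where $\kappa\ge0$ bounds the principal curvatures of $\partial\Omega$.

The next estimates are used only for Theorem \ref{T2}.

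\begin{Lemma}
\label{heat}
Let $v$ be a classical solution of $\tau v_t=\Delta v-v+u$ in $Q_T$ with $\partial_\n v=0$ and $v(0)\in C^3(\overline\Omega)$. Let $d<p<\infty$. The following hold for $t<T$, with constants independent of $t$:
\begin{enumerate}
\item $\|v(t)\|_{C^{1+\alpha}}\le C\big(1+\sup_{s\le t}\|u(s)\|_p\big)$ for $0<\alpha<1-d/p$, with $C$ independent of $T$.
\item If $T<\infty$, then $\int_0^t\|v\|^p_{W^{3,p}}\le C\big(1+\int_0^t\|u\|^p_{W^{1,p}}\big)$.
\item If $T<\infty$ and $u$ is bounded in $Q_T$, then
$$
\|D^2v(t)\|_\infty\le C\log\big(e+\sup_{s\le t}\|u(s)\|_{W^{1,p}}\big).
$$
\end{enumerate}
\end{Lemma}
\begin{proof}
The first item is the usual smoothing estimate for the Neumann heat semigroup. Next, let $A=1-\Delta$ with Neumann conditions in $L^p$. The domain of $A^{1/2}$ is $W^{1,p}(\Omega)$ \cite{Seeley}. Maximal $L^p$ regularity \cite{LSU}, applied to $A^{1/2}v$, bounds $Av$ in $L^p(0,t;W^{1,p})$. Elliptic regularity gives the second item.

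For the third one we use that the Neumann heat kernel $\mathcal K$ satisfies
$$
|D^2_x\mathcal K(s,x,y)|\le Cs^{-1-d/2}e^{-c|x-y|^2/s}
$$
for bounded $s$ \cite{EI}. Since $\io\mathcal K\,dy=1$, it follows that
$$
\|D^2e^{s\Delta}f\|_\infty\le Cs^{-1}\min\{\|f\|_\infty,\ s^{\alpha/2}\|f\|_{W^{1,p}}\},\qquad\alpha=1-d/p.
$$
We insert this in Duhamel's formula and split the integral at $s=M^{-2/\alpha}$, where $M=e+\sup_{s\le t}\|u(s)\|_{W^{1,p}}$. The contribution of $v(0)$ is bounded by Schauder estimates.
\end{proof}

\section{Lower bounds for the self-attraction of a density}
\label{force}
Given $0\le f\in L^\infty(\Omega)$, we define
$$
E(f)=\io f\,Gf=\|Gf\|^2_{H^1},\qquad J(f)=\io f\,\jp{\nabla Gf}.
$$
Up to the mass of $f$, the second quantity is the total size of the force that $f$ exerts on itself. We bound it from below, first by the energy and then by the mass in a small ball.

\subsection{A bound in terms of the energy}
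\begin{Proposition}
\label{main}
There is $\theta=\theta(d)>0$ with the following property. For each $m>0$ there are $c,C>0$, depending on $\Omega$ and $m$, such that
$$
J(f_0)\ge c\,E(f_0)^{1+\theta}-C
$$
for every $0\le f_0\in L^\infty(\Omega)$ with $\io f_0\le m$.
\end{Proposition}

The difficulty is that $f_0$ could be split into many pieces, each lying where the field of the others nearly cancels its own. The extremal argument below avoids any analysis of such configurations.

\begin{proof}
Fix $\phi\in C^\infty(\overline\Omega)$ with $0<\phi\le1$ and $\partial_\n\phi<-\kappa\phi$ on $\partial\Omega$. For instance, $\phi$ can be a multiple of $\exp((\kappa+1)\,\mathrm{dist}(x,\partial\Omega))$ near the boundary. Let $\Lambda\ge1$. No constant below depends on $\Lambda$ or on $\|f_0\|_\infty$.

\emph{Step 1) An extremal density.} We maximize
$$
\Phi(f)=\Lambda E(f)-\io\phi f\jp{\nabla Gf}\qquad\mbox{among }0\le f\le f_0 .
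$$
This set is weakly$^*$ compact in $L^\infty$, and $G$ turns weak$^*$ convergence in it into convergence in $C^1(\overline\Omega)$. Hence there is a maximizer $f$. Put
$$
v=Gf,\qquad W=\jp{\nabla v},\qquad\omega=\nabla v/W,
$$
and define $z\in H^1(\Omega)$ by
\begin{equation}
\label{zdef}
(z,g)_{H^1}=\io\phi f\,\omega\cdot\nabla g\qquad\mbox{for all }g\in H^1(\Omega).
\end{equation}
As $\phi f\omega$ is bounded, $z$ is continuous in $\overline\Omega$. By \eqref{weak} and \eqref{zdef}, the derivative of $\Phi$ at $f$ in a direction $h\in L^\infty$ is $\io(2\Lambda v-\phi W-z)h$. We may take for $h$ the restriction of $-f$ to any measurable set. Therefore
\begin{equation}
\label{EL}
\phi W+z\le2\Lambda v
\end{equation}
almost everywhere in $\{f>0\}$. By continuity, \eqref{EL} holds on the essential support $\Sigma\subset\overline\Omega$ of $f$.

\emph{Step 2) Extension to the whole domain.} In the relatively open set $O=\overline\Omega\setminus\Sigma$, the functions $v$ and $z$ are smooth and satisfy $\Delta v=v$, $\Delta z=z$. Their normal derivatives vanish on $O\cap\partial\Omega$. In $O$ we have
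$$
W\Delta W+|\nabla W|^2=|D^2v|^2+|\nabla v|^2,\qquad\nabla W=D^2v\,\omega .
$$
Let $\lambda_1$ be an eigenvalue of $D^2v$ of largest modulus, and let $S=(|D^2v|^2-\lambda_1^2)^{1/2}$. Since $|\nabla W|\le|\lambda_1|$ and the trace of $D^2v$ is $v\ge0$,
$$
W\Delta W\ge S^2,\qquad|\nabla W|\le v+\sqrt d\,S .
$$
Consequently
$$
\Delta(\phi W)\ge\frac{\phi S^2}{W}-2|\nabla\phi|(v+\sqrt d\,S)-|\Delta\phi|W\ge-C(W+v).
$$
Thus $(1-\Delta)(\phi W)\le C_1(W+v)$ in $O$, with $C_1$ depending only on $\Omega$. Also, $\partial_\n(\phi W)<0$ on $O\cap\partial\Omega$ by \eqref{curv} and the choice of $\phi$. Consider the continuous function
$$
y=\phi W+z-2\Lambda v-C_1G(W+v).
$$
It is non-positive on $\Sigma$ by \eqref{EL}. It is $C^2$ in $O$, where $(1-\Delta)y\le0$, and $\partial_\n y<0$ on $O\cap\partial\Omega$. Hence it cannot have a positive maximum, and
\begin{equation}
\label{global}
\phi W+z\le2\Lambda v+C_1G(W+v)\qquad\mbox{in }\overline\Omega .
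\end{equation}

\emph{Step 3) A reverse Poincar\'e inequality.} Let $\varepsilon=1/d$, $V=1+v$ and $H=V^{1-\varepsilon}$. Since $\Delta V=V-1-f$, the bounded function $\rho=(1-\Delta)H$ satisfies
$$
\rho=\varepsilon V^{1-\varepsilon}+(1-\varepsilon)V^{-\varepsilon}(1+f)+\varepsilon(1-\varepsilon)V^{-1-\varepsilon}|\nabla v|^2 .
$$
All three terms are non-negative, and $G\rho=H$. We multiply \eqref{global} by $\rho$ and integrate. The term containing $z$ has a favorable sign:
$$
\io z\rho=(z,H)_{H^1}=(1-\varepsilon)\io\phi fV^{-\varepsilon}\,\omega\cdot\nabla v\ge0 .
$$
Set $X=\io V^{-1-\varepsilon}|\nabla v|^3$ and $Y=\io V^{2-\varepsilon}$. Then $\io\phi W\rho\ge cX$. By H\"older's inequality,
\begin{align*}
\io v\rho&=(v,H)_{H^1}\le\io\big(V^{-\varepsilon}|\nabla v|^2+V^{2-\varepsilon}\big)\le X^{2/3}Y^{1/3}+Y,\\
\io G(W+v)\,\rho&=\io(W+v)H\le\io(|\nabla v|+V)V^{1-\varepsilon}\le X^{1/3}Y^{2/3}+Y .
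\end{align*}
Young's inequality now gives $X\le C\Lambda^3Y$. In terms of $\zeta=V^{(2-\varepsilon)/3}$, this reads
\begin{equation}
\label{reverse}
\|\zeta\|_{W^{1,3}}\le C\Lambda\|\zeta\|_3 .
\end{equation}

\emph{Step 4) Conclusion.} We have $\|\zeta\|_1\le\io V\le|\Omega|+m$. The Gagliardo--Nirenberg inequality
$$
\|\zeta\|_3\le C\|\zeta\|_{W^{1,3}}^{\vartheta}\|\zeta\|_1^{1-\vartheta},\qquad\vartheta=\frac{2d}{2d+3},
$$
and \eqref{reverse} yield $\|\zeta\|_{W^{1,3}}\le C\Lambda^{(2d+3)/3}$. Next, $V^{2+2\varepsilon}=\zeta^r$ with $r=6(d+1)/(2d-1)$. Since $1/r>1/3-1/d$, the space $W^{1,3}$ embeds in $L^r$. Thus both $X$ and $\io V^{2+2\varepsilon}$ are bounded by powers of $\Lambda$, and
$$
E(f)=\io(|\nabla v|^2+v^2)\le X^{2/3}\Big(\io V^{2+2\varepsilon}\Big)^{1/3}+\io V^{2+2\varepsilon}\le C_2\Lambda^\beta
$$
for some $\beta=\beta(d)>0$. As $f$ is a maximizer,
$$
\Lambda E(f_0)-J(f_0)\le\Phi(f_0)\le\Phi(f)\le C_2\Lambda^{1+\beta}\qquad\mbox{for every }\Lambda\ge1 .
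$$
If $E(f_0)\ge2C_2$, we choose $\Lambda=(E(f_0)/2C_2)^{1/\beta}$ and find $J(f_0)\ge\Lambda E(f_0)/2$. Otherwise the statement is trivial. This proves the result with $\theta=1/\beta$.
\end{proof}

\subsection{A bound in terms of the mass in a ball}
Here we use the symmetrization that is familiar from moment arguments for the parabolic--elliptic Keller--Segel system \cite{Nagai}.

\begin{Proposition}
\label{ball}
Let $B(x_0,4R)\subset\Omega$ and $m>0$. There is $C>0$ such that
$$
r^{1-d}\Big(\int_{B(x_0,r)}f\Big)^2\le C\,(J(f)+1)
$$
for every $0<r\le R$ and every $0\le f\in L^\infty(\Omega)$ with $\io f\le m$.
\end{Proposition}
\begin{proof}
Let $x_0=0$. Take cutoffs $\eta\in C_c^\infty(B_{4R})$ and $\zeta\in C_c^\infty(B_{2R})$ with values in $[0,1]$, equal to one on $B_{3R}$ and on $B_R$ respectively. Let $\Gamma$ be the fundamental solution of $-\Delta$, so that $\nabla\Gamma(x)=-c_d\,x/|x|^d$. Put $v=Gf$, $g=\eta f$ and $h=v-\Gamma*g$. In $B_{3R}$ we have $\Delta h=v$, and $\|h\|_{L^1(B_{3R})}\le Cm$. Hence $\|h\|_{H^2(B_{2R})}\le C(\|v\|_2+m)$, and by \eqref{weak}
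\begin{equation}
\label{hpart}
\io f\zeta|\nabla h|=(v,\zeta|\nabla h|)_{H^1}\le C(E(f)+1).
\end{equation}

Consider the vector field $Z(x)=\zeta(x)\,x/\sqrt{r^2+|x|^2}$. Since $|Z|\le\zeta$,
\begin{equation}
\label{sym}
J(f)\ge-\io fZ\cdot\nabla v\ge\frac{c_d}2\iint\mathcal N(x,y)g(x)g(y)\,dx\,dy-\io f\zeta|\nabla h|,
\end{equation}
where
$$
\mathcal N(x,y)=\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^d}.
$$
In $B_R$ the field $Z$ is the gradient of a convex function, whose Hessian is at least $2^{-3/2}r^{-1}$ in $B_r$. So $\mathcal N\ge0$ in $B_R\times B_R$ and $\mathcal N\ge cr^{1-d}$ in $B_r\times B_r$. If one of $x,y$ lies outside $B_R$, then $|Z(x)-Z(y)|\le C|x-y|$ with $C$ independent of $r$, whence $\mathcal N\ge-C|x-y|^{2-d}$.

When $d=2$, the negative part of the double integral is thus at most $Cm^2$. When $d\ge3$, it is at most $C\int g\,(\Gamma*g)$. By \eqref{weak} and Sobolev's inequality,
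$$
\|\nabla\Gamma*g\|^2_{L^2(\R^d)}=\int g\,(\Gamma*g)=(v,\eta\,(\Gamma*g))_{H^1}\le CE(f)^{1/2}\|\nabla\Gamma*g\|_{L^2(\R^d)},
$$
so that $\int g\,(\Gamma*g)\le CE(f)$. In both cases \eqref{hpart} and \eqref{sym} give
$$
r^{1-d}\Big(\int_{B_r}f\Big)^2\le C(J(f)+E(f)+1).
$$
Finally, $E(f)\le C(J(f)+1)$ by Proposition \ref{main}.
\end{proof}

\section{Breakdown in finite time}
\label{blow}
In this section we prove Theorem \ref{T1}, whose hypotheses are assumed. We write the first equation of \eqref{general} as
\begin{equation}
\label{cont}
u_t+\dv(u\,{\bf V})=0,\qquad{\bf V}=\chi\sigma(\nabla v)-\psi(\nabla u/u).
\end{equation}
Only two properties of ${\bf V}$ are used, apart from ${\bf V}\cdot\n=0$. With $\gamma=(\chi-1)/2$ and $s=1+\chi\sup|\sigma|$, Assumptions \ref{as} give
\begin{equation}
\label{speeds}
{\bf V}\cdot\nabla v\ge\gamma\jp{\nabla v}-C,\qquad|{\bf V}|\le s .
\end{equation}

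\begin{Lemma}
\label{growth}
The function $\E(t)=\E(u(t),v(t))$ satisfies
$$
\E(t)\le E(u(t)),\qquad\E'(t)\ge\gamma J(u(t))-C ,
$$
where $C$ depends only on $\Omega,\sigma,\chi,\tau,m$.
\end{Lemma}
\begin{proof}
By \eqref{weak}, $\E(u,v)=E(u)-\|v-Gu\|^2_{H^1}$, which gives the first claim. Using both equations and \eqref{speeds},
\begin{equation}
\label{dE}
\E'=2\io u\,{\bf V}\cdot\nabla v+2\tau\|v_t\|_2^2\ge2\gamma\io u\jp{\nabla v}+2\tau\|v_t\|_2^2-C .
\end{equation}
We must compare the actual signal $v$ with the stationary one, $Gu$. The second equation says that $v=Gu-\tau Gv_t$. Hence
$$
\io u\jp{\nabla v}\ge J(u)-\tau\io u|\nabla Gv_t| .
$$
The function $|\nabla Gv_t|$ belongs to $H^1$, with norm at most $C\|v_t\|_2$. So \eqref{weak} gives
$$
\io u|\nabla Gv_t|=(Gu,|\nabla Gv_t|)_{H^1}\le CE(u)^{1/2}\|v_t\|_2 .
$$
By Young's inequality and \eqref{dE}, $\E'\ge2\gamma J(u)-C(E(u)+1)$. Proposition \ref{main} allows us to absorb $CE(u)$ into $\gamma J(u)$, at the cost of a constant.
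\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{1)} By Lemma \ref{growth} and Proposition \ref{main},
$$
\E'\ge c_0(\E^+)^{1+\theta}-C_0 .
$$
Define $E_*$ by $c_0E_*^{1+\theta}=2C_0$. If $\E(0)\ge E_*$, then $\E$ is increasing and $\E'\ge\frac{c_0}2\E^{1+\theta}$ on $[0,T)$. Since $\E$ is finite on that interval, $T\le\frac2{c_0\theta}\E(0)^{-\theta}$.

\emph{2)} Assume that $T>T_0$. The first part, applied from time $T_0/2$, shows that $\E(T_0/2)\le\max\{E_*,(4/c_0\theta T_0)^{1/\theta}\}$. On the other hand $\E(0)\ge-K^2$. Integrating the inequality of Lemma \ref{growth} we obtain
\begin{equation}
\label{intJ}
\int_0^{T_0/2}J(u(t))\,dt\le C,
\end{equation}
with $C$ independent of $\ell$.

Next we use that mass cannot spread faster than $s$. Let $\zeta$ be smooth and non-increasing, with $\zeta=1$ on $(-\infty,\ell]$ and $\zeta=0$ on $[2\ell,\infty)$. By \eqref{cont} and \eqref{speeds},
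$$
\frac d{dt}\io u\,\zeta(|x-x_0|-st)\,dx=\io u\,\zeta'(|x-x_0|-st)\Big({\bf V}\cdot\frac{x-x_0}{|x-x_0|}-s\Big)dx\ge0 .
$$
Thus $u(t)$ has mass at least $\delta$ in $B(x_0,2\ell+st)$. Fix $R$ with $B(x_0,4R)\subset\Omega$, let $\ell\le R/4$ and put $t_1=\min\{T_0/2,R/2s\}$. Proposition \ref{ball} and \eqref{intJ} give
$$
\delta^2\int_0^{t_1}(2\ell+st)^{1-d}\,dt\le C .
$$
Since $d\ge2$, the left hand side diverges as $\ell\to0$. This is a contradiction for small $\ell$.
\end{proof}

\begin{Remark}
{\rm The first part uses only the first inequality in \eqref{speeds}. It therefore holds whenever $\liminf_{|r|\to\infty}\chi\sigma(r)\cdot r/|r|>1$. This includes the classical sensitivity $\sigma(r)=r$, for every $\chi>0$.}
\end{Remark}

\section{Well-posedness of the relativistic model}
\label{wp}
From now on $\psi(r)=\sigma(r)=r/\jp r$. We use the notation
$$
w=\log u,\quad P=\nabla w,\quad W=\jp P,\quad\omega=\psi(P),\quad b=\chi\psi(\nabla v),
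$$
and $a=D\psi(P)=(I-\omega\otimes\omega)/W$. The eigenvalues of $a$ lie between $W^{-3}$ and $W^{-1}$. The first equation of \eqref{rel} becomes
\begin{equation}
\label{weq}
w_t=\dv\omega+(\omega-b)\cdot P-\dv b,\qquad\partial_\n w=0 .
\end{equation}

\subsection{Local theory}
\begin{Lemma}
\label{local}
For admissible data there is a unique maximal classical solution, which is smooth in $(0,T_{\max})\times\overline\Omega$. If $T_{\max}<\infty$, then $\|w(t)\|_{W^{1,\infty}}$ is unbounded on $(0,T_{\max})$.
\end{Lemma}
\begin{proof}
The argument is standard. Fix $\alpha\in(0,1)$. Given $\tilde w$ with $\tilde w(0)=\log u_0$, in the unit ball centered at $\log u_0$ of the parabolic H\"older space $C^{1+\alpha}(\overline{Q_T})$, solve the equation for $v$ with source $e^{\tilde w}$. Then solve the linear problem
$$
w_t=\tr\big(D\psi(\nabla\tilde w)D^2w\big)+(\psi(\nabla\tilde w)-b)\cdot\nabla\tilde w-\dv b,\qquad\partial_\n w=0,
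$$
with the same initial datum. Schauder estimates \cite{LSU} bound $v$ and $w$ in $C^{2+\alpha}$, and bound differences in the same way. Hence $\tilde w\mapsto w$ is a contraction for a time $T$ that depends only on the $C^{2+\alpha}$ norms of $\log u_0$ and $v_0$. Smoothness for $t>0$ follows by bootstrapping, and $v\ge0$ by the maximum principle. As $\psi$ is strongly monotone on bounded sets, uniqueness follows from Gronwall's lemma applied to $\|w_1-w_2\|_2^2+\|v_1-v_2\|^2_{H^1}$.

Assume that $T_{\max}<\infty$ and that $w$ stays bounded in $W^{1,\infty}$. Then $D^2v$ is bounded by Lemma \ref{heat}. So \eqref{weq} is a uniformly parabolic equation $w_t-\dv\psi(\nabla w)=f$, with bounded $f$ and conormal boundary condition. By \cite{Lieberman}, $w$ is bounded in a parabolic space $C^{1+\alpha'}$, $\alpha'>0$, up to time $T_{\max}$. Schauder estimates then bound $v$ and $w$ in $C^{2+\alpha'}$, and the solution can be continued. This is a contradiction.
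\end{proof}

\subsection{Gradient bounds}
We estimate the quantities $\io uW^p$. They are generalized Fisher informations, whose monotonicity for diffusions of this type without drift is studied in \cite{CS}. The boundary term is handled by a trace inequality on the graph of $w$, as in capillarity problems \cite{Gerhardt}.

\begin{Lemma}
\label{fisher}
Let $\mathcal D=a\nabla W\cdot\nabla W$. For every $p\ge2$,
\begin{multline*}
\frac d{dt}\io uW^p+\frac{p(p-1)}2\io uW^{p-2}\mathcal D\\
\le Cp^2\io uW^{p-1}\big(1+|D^2v|W+|D^2v|^2+|D^3v|\big),
\end{multline*}
where $C$ depends only on $\Omega$ and $\chi$.
\end{Lemma}
\begin{proof}
Let $\mathcal Lf=f_t-u^{-1}\dv(u\,a\nabla f)-(\omega-b)\cdot\nabla f$. Since $u_t=\dv(u(\omega-b))$ and $(\omega-b)\cdot\n=0$,
\begin{equation}
\label{adj}
\frac d{dt}\io uf=\io u\,\mathcal Lf+\int_{\partial\Omega}u\,a\nabla f\cdot\n .
\end{equation}
Differentiating \eqref{weq} we get $\mathcal LP_k=F_k$, where $F_k=-\partial_kb\cdot P-\partial_k\dv b$. In particular
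$$
|F|\le C\big(|D^2v|W+|D^2v|^2+|D^3v|\big).
$$
By the chain rule,
\begin{equation}
\label{LW}
\mathcal LW^p=pW^{p-1}(\omega\cdot F-\mathcal A)-p(p-1)W^{p-2}\mathcal D,
\end{equation}
where $\mathcal A=\tr\big((aD^2w)^2\big)\ge(\dv\omega)^2/d$. On $\partial\Omega$ we have $a\n=\n/W$, so $a\nabla W\cdot\n\le\kappa$ by \eqref{curv}. Thus, for $f=W^p$, the boundary term in \eqref{adj} is at most $\kappa p\int_{\partial\Omega}uW^{p-1}$.

Let $N$ be a smooth extension of $\n$ to $\overline\Omega$ and set
$$
Z=W^2aN=WN-(N\cdot P)\,\omega .
$$
Then $Z\cdot\n=W$ on $\partial\Omega$, $Z\cdot P=\omega\cdot N$ and $|Z\cdot\nabla W|\le CW^{3/2}\mathcal D^{1/2}$. In the divergence of $Z$ the two terms $\pm N\cdot\nabla W$ cancel, and we are left with
$$
\dv Z=W\dv N-(N\cdot P)\dv\omega-\sum_{i,j}\omega_i\,\partial_iN_j\,P_j .
$$
Hence $|\dv Z|\le CW(1+\mathcal A^{1/2})$. Using $\nabla u=uP$,
$$
\int_{\partial\Omega}uW^{p-1}=\io\dv(uW^{p-2}Z)\le C\io u\big(W^{p-1}(1+\mathcal A^{1/2})+pW^{p-3/2}\mathcal D^{1/2}\big).
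$$
By Young's inequality, the boundary term in \eqref{adj} is at most
$$
p\io uW^{p-1}\mathcal A+\frac{p(p-1)}2\io uW^{p-2}\mathcal D+Cp^2\io uW^{p-1}.
$$
Together with \eqref{LW}, this proves the result.
\end{proof}

\begin{Proposition}
\label{nograd}
Let $T\le T_{\max}$ be finite and assume that $u$ is bounded in $Q_T$. Then $w$ and $\nabla w$ are bounded in $Q_T$.
\end{Proposition}
\begin{proof}
\emph{Step 1) Finite exponents.} We use a logarithmic Gronwall argument, in the spirit of \cite{BKM}. Fix $p>d$ and let
$$
I(t)=e+\sup_{s\le t}\io u(s)W(s)^p .
$$
Since $u$ is bounded, $\|u(t)\|^p_{W^{1,p}}\le CI(t)$. Lemma \ref{heat} gives
$$
\|D^2v(t)\|_\infty\le C\log I(t),\qquad\int_0^t\|D^3v\|_p^p\le C+C\int_0^tI .
$$
By Lemma \ref{fisher} and Young's inequality,
$$
\frac d{dt}\io uW^p\le CI\log I+C(\log I)^{2p}+C\|D^3v\|_p^p .
$$
Hence $I(t)\le C+C\int_0^tI\log I$, and $I$ is bounded on $(0,T)$.

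It follows that $D^2v$ is bounded in $Q_T$. At a point of $\overline\Omega$ where $w(t)$ is minimal we have $\nabla w=0$ and $D^2w\ge0$; on the boundary this uses $\partial_\n w=0$. There \eqref{weq} gives $w_t\ge-\dv b\ge-C$. So $u$ is bounded away from zero and $w$ is bounded. As $p$ was arbitrary, $W$ and $D^3v$ belong to $L^p(Q_T)$ for every finite $p$.

\emph{Step 2) Moser iteration.} Let $g=W^3(1+|D^3v|)$, which belongs to $L^{d+2}(Q_T)$, and let $M=\|W(0)\|_\infty$. We apply Lemma \ref{fisher} with $p=q+3$, $q\ge1$. Since $\mathcal D\ge W^{-3}|\nabla W|^2$ and $u$ is bounded above and below,
$$
\sup_{t<T}\io W^q+\int_{Q_T}|\nabla W^{q/2}|^2\le CM^q+Cq^2\int_{Q_T}gW^q,
$$
with $C$ independent of $q$. The parabolic Sobolev embedding and H\"older's inequality yield
$$
\|W^q\|_{L^{(d+2)/d}(Q_T)}\le CM^q+Cq^2\|W^q\|_{L^{(d+2)/(d+1)}(Q_T)} .
$$
Let $\lambda=(d+1)/d$, and let $M_q$ be the maximum of $M$ and the norm of $W$ in $L^{q(d+2)/(d+1)}(Q_T)$. We have shown that $M_{\lambda q}\le(Cq^2)^{1/q}M_q$. Iterating along $q=\lambda^j$ we conclude that $W$ is bounded.
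\end{proof}

\begin{Corollary}
Items 1 and 2 of Theorem \ref{T2} hold.
\end{Corollary}
\begin{proof}
Item 1 follows from Lemma \ref{local} and Proposition \ref{nograd}. For item 2, let $(u_0,v_0)$ be admissible with mass $m_0$, and let $0<\delta<m_0/2$. Take a smooth probability density $\varrho$ with compact support in $B_1$, and a point $x_0\in\Omega$. Let $\ell$ be given by Theorem \ref{T1} for $m=2m_0$ and $K=\|v_0\|_{H^1}+1$. We may decrease it so that $B(x_0,\ell)\subset\Omega$. Put
$$
\tilde u_0=(1-2\delta/m_0)\,u_0+2\delta\,\ell^{-d}\varrho\big((x-x_0)/\ell\big).
$$
The pair $(\tilde u_0,v_0)$ is admissible, it has mass $m_0$, and $\|\tilde u_0-u_0\|_1\le4\delta$. It satisfies the three conditions of Theorem \ref{T1} on the total mass, the mass in $B(x_0,\ell)$ and the signal with strict inequalities. Hence $T_{\max}\le T_0$ for all admissible data in a neighborhood of it in $L^1\times H^1$. Since $\delta$ is arbitrarily small, the claim follows.
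\end{proof}

\section{The range $\chi\le1$}
\label{sub}
Here we prove items 3 and 4 of Theorem \ref{T2}.

\subsection{Global existence}
The key fact is that $\psi(r)\cdot r\ge|r|-1$. In the language of \cite{Calvo}, this reflects that the transport cost $1-\sqrt{1-|\xi|^2}$ associated with $\psi$ stays finite at the saturation speed. For $p\ge2$ it gives
\begin{equation}
\label{Lp}
\frac d{dt}\io u^p=p(p-1)\io u^p(b-\omega)\cdot P\le p(p-1)\io u^p\big(1-(1-|b|)|P|\big).
\end{equation}
The next lemma is an iteration of Alikakos type \cite{Alikakos}, as used in \cite{BW1} for $\chi<1$.

\begin{Lemma}
\label{gap}
If $|b|\le1-\delta$ in $Q_T$ for some $\delta\in(0,1]$, then $u\le C\delta^{-d}\|u_0\|_\infty$ in $Q_T$, with $C$ depending only on $\Omega$.
\end{Lemma}
\begin{proof}
By \eqref{Lp},
$$
\frac d{dt}\io u^p\le-(p-1)\delta\io|\nabla u^p|+p(p-1)\io u^p .
$$
For $f\ge0$ and $0<\varepsilon\le1$, the Gagliardo--Nirenberg inequality gives
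$$
\io f\le\varepsilon\io|\nabla f|+C\varepsilon^{-d}\Big(\io\sqrt f\Big)^2 .
$$
Choosing $f=u^p$ and $\varepsilon=\delta/2p$, we get
$$
\frac d{dt}\io u^p+\io u^p\le Cp^{d+2}\delta^{-d}\Big(\io u^{p/2}\Big)^2 .
$$
So $m_p=\sup_{t<T}\|u(t)\|_p$ satisfies $m_p\le\max\{\|u_0\|_p,(Cp^{d+2}\delta^{-d})^{1/p}m_{p/2}\}$. We iterate along $p=2^j$, starting from $m_1=\|u_0\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, item 3]
If $\chi<1$, Lemma \ref{gap} applies with $\delta=1-\chi$. If $\chi=1$, then $|b|\le1$, and \eqref{Lp} with $p=d+1$ gives $\|u(t)\|_{d+1}\le Ce^{dt}$. By Lemma \ref{heat}, $\|\nabla v(t)\|_\infty\le Ce^{dt}$. Since $1-|\psi(r)|\ge1/(2\jp r^2)$, we can use Lemma \ref{gap} in $Q_t$ with $\delta=ce^{-2dt}$. Thus $\|u(t)\|_\infty\le Ce^{2d^2t}$. In both cases $T_{\max}=\infty$ by item 1.
\end{proof}

\subsection{Unbounded solutions for $\chi=1$}
When $\chi=1$, the free energy of the classical Keller--Segel system,
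$$
\F(u,v)=\io u\log u-\frac12\E(u,v),
$$
is also a Lyapunov functional for \eqref{rel}. Indeed, by the identity in \eqref{dE},
\begin{equation}
\label{dF}
\frac d{dt}\F=-\io u\,\big(\psi(\nabla w)-\psi(\nabla v)\big)\cdot(\nabla w-\nabla v)-\tau\|v_t\|_2^2\le0 .
\end{equation}
The steady states are the classical ones as well:
\begin{equation}
\label{steady}
u=m\,e^v\Big/\io e^v,\qquad v=Gu .
\end{equation}
This allows us to follow the strategy of \cite{HW,Winkler10}.

\begin{Lemma}
\label{limit}
Let $\chi=1$ and let $u$ have mass $m$ and be bounded in $(0,\infty)\times\Omega$. Then \eqref{steady} has a solution $(u_\infty,v_\infty)$ with $\F(u_\infty,v_\infty)\le\F(u_0,v_0)$. It is radial if $\Omega$ is a ball and the data are radial.
\end{Lemma}
\begin{proof}
By Lemma \ref{heat}, $v(t)$ is bounded in $C^{1+\alpha}(\overline\Omega)$. So $\F$ is bounded from below, and the right hand side of \eqref{dF} tends to zero along some sequence $t_k\to\infty$. We may assume that $v(t_k)\to v_\infty$ in $C^1(\overline\Omega)$.

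For a unit vector $\xi$ and $r$ in a bounded set, the function $s\mapsto(\psi(r+s\xi)-\psi(r))\cdot\xi$ is non-decreasing and at least $cs$ on $[0,1]$. Hence the integrand in \eqref{dF} is at least $c\,u\min\{D,D^2\}$, where $D=|\nabla w-\nabla v|$. It follows that $\io uD\to0$ along $t_k$, and so $\nabla(ue^{-v})\to0$ in $L^1$. By Poincar\'e's inequality and conservation of mass, $u(t_k)$ converges in $L^1$, and boundedly, to $u_\infty=me^{v_\infty}/\io e^{v_\infty}$. Since $v_t(t_k)\to0$ in $L^2$, we get $v_\infty=Gu_\infty$. Moreover, $\F(u(t_k),v(t_k))\to\F(u_\infty,v_\infty)$. Radial symmetry is preserved because solutions are unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, item 4]
By Lemma \ref{limit}, it suffices to know that $\F$ is bounded from below on the solutions of \eqref{steady}, and unbounded from below on admissible data of mass $m$. In a ball we may restrict both statements to radial functions.

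Let $\Omega\subset\R^2$ be simply connected and $m\in(4\pi,\infty)\setminus4\pi\mathbb N$. It is proved in \cite{HW} (see also \cite{SS}) that $\F$ is bounded from below on the solutions of \eqref{steady}, and unbounded from below on smooth pairs with $u>0$, $v\ge0$ and $\io u=m$. Such pairs become admissible after applying the Neumann heat semigroup for a short time, which changes $\F$ as little as we wish.

Now let $\Omega=B_R$ and $d\ge3$. A radial solution of \eqref{steady} satisfies $\nabla u=u\nabla v$ in $\Omega$ and $\nabla v=0$ on $\partial\Omega$. Testing $v-\Delta v=u$ with $x\cdot\nabla v$,
$$
\frac{d-2}2\io|\nabla v|^2+\frac d2\io v^2=dm+R\int_{\partial\Omega}\Big(\frac{v^2}2-u\Big).
$$
Since $\int_{\partial\Omega}v^2\le\varepsilon\|v\|^2_{H^1}+C_\varepsilon\|v\|_1^2$ and $\|v\|_1=m$, this bounds $\E(u,v)=\|v\|^2_{H^1}$. So $\F$ is bounded from below on these solutions. Finally, take
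$$
u_0=\frac m{2|\Omega|}+\frac m2\,\ell^{-d}\varrho(x/\ell),\qquad v_0=Gu_0,
$$
with $\varrho$ a smooth radial probability density with compact support in $B_1$. Then $\io u_0\log u_0\le C\log(1/\ell)$ for small $\ell$. Testing \eqref{weak} with a cutoff at scale $\ell$ gives $\E(u_0,v_0)=E(u_0)\ge c\ell^{2-d}$. Hence $\F(u_0,v_0)\to-\infty$ as $\ell\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alikakos}
{\sc N.D.~Alikakos}, {\em $L^p$ bounds of solutions of reaction-diffusion equations}, Comm. Partial Differential Equations, 4 (1979), pp.~827--868.

\bibitem{BKM}
{\sc J.T.~Beale, T.~Kato and A.~Majda}, {\em Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys., 94 (1984), pp.~61--66.

\bibitem{BBNS10}
{\sc N.~Bellomo, A.~Bellouquid, J.~Nieto and J.~Soler}, {\em Multiscale biological tissue models and flux-limited chemotaxis for multicellular growing systems}, Math. Models Methods Appl. Sci., 20 (2010), pp.~1179--1207.

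\bibitem{BBNS12}
{\sc N.~Bellomo, A.~Bellouquid, J.~Nieto and J.~Soler}, {\em On the asymptotic theory from microscopic to macroscopic growing tissue models: an overview with perspectives}, Math. Models Methods Appl. Sci., 22 (2012), 1130001.

\bibitem{BW1}
{\sc N.~Bellomo and M.~Winkler}, {\em A degenerate chemotaxis system with flux limitation: maximally extended solutions and absence of gradient blow-up}, Comm. Partial Differential Equations, 42 (2017), pp.~436--473.

\bibitem{BW2}
{\sc N.~Bellomo and M.~Winkler}, {\em Finite-time blow-up in a degenerate chemotaxis system with flux limitation}, Trans. Amer. Math. Soc. Ser. B, 4 (2017), pp.~31--67.

\bibitem{Brenier}
{\sc Y.~Brenier}, {\em Extended Monge--Kantorovich theory}, in Optimal Transportation and Applications, Lecture Notes in Math. 1813, Springer, 2003, pp.~91--122.

\bibitem{CS}
{\sc T.~Caillet and F.~Santambrogio}, {\em Fisher information and continuity estimates for nonlinear but 1-homogeneous diffusive PDEs (via the JKO scheme)}, preprint, 2024.

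\bibitem{Calvo}
{\sc J.~Calvo}, {\em Analysis of a class of degenerate parabolic equations with saturation mechanisms}, SIAM J. Math. Anal., 47 (2015), pp.~2917--2951.

\bibitem{CMY}
{\sc Y.~Chiyoda, M.~Mizukami and T.~Yokota}, {\em Finite-time blow-up in a quasilinear degenerate chemotaxis system with flux limitation}, arXiv:1903.00125.

\bibitem{EI}
{\sc S.D.~Eidelman and S.D.~Ivasishen}, {\em Investigation of the Green matrix for a homogeneous parabolic boundary value problem}, Trans. Moscow Math. Soc., 23 (1970), pp.~179--242.

\bibitem{ENV}
{\sc V.~Eiderman, F.~Nazarov and A.~Volberg}, {\em The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$}, J. Anal. Math., 122 (2014), pp.~1--23.

\bibitem{Gerhardt}
{\sc C.~Gerhardt}, {\em Global regularity of the solutions to the capillarity problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci., 3 (1976), pp.~157--175.

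\bibitem{HW}
{\sc D.~Horstmann and G.~Wang}, {\em Blow-up in a chemotaxis model without symmetry assumptions}, European J. Appl. Math., 12 (2001), pp.~159--177.

\bibitem{LSU}
{\sc O.A.~Ladyzhenskaya, V.A.~Solonnikov and N.N.~Ural'tseva}, {\em Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Lieberman}
{\sc G.M.~Lieberman}, {\em H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions}, Ann. Mat. Pura Appl., 148 (1987), pp.~77--99.

\bibitem{Nagai}
{\sc T.~Nagai}, {\em Blowup of nonradial solutions to parabolic-elliptic systems modeling chemotaxis in two-dimensional domains}, J. Inequal. Appl., 6 (2001), pp.~37--55.

\bibitem{Rosenau}
{\sc P.~Rosenau}, {\em Tempered diffusion: a transport process with propagating front and inertial delay}, Phys. Rev. A, 46 (1992), pp.~7371--7374.

\bibitem{Seeley}
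{\sc R.~Seeley}, {\em Interpolation in $L^p$ with boundary conditions}, Studia Math., 44 (1972), pp.~47--60.

\bibitem{SS}
{\sc T.~Senba and T.~Suzuki}, {\em Some structures of the solution set for a stationary system of chemotaxis}, Adv. Math. Sci. Appl., 10 (2000), pp.~191--224.

\bibitem{Winkler10}
{\sc M.~Winkler}, {\em Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model}, J. Differential Equations, 248 (2010), pp.~2889--2905.

\bibitem{Winkler13}
{\sc M.~Winkler}, {\em Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system}, J. Math. Pures Appl., 100 (2013), pp.~748--767.

\bibitem{Winkler22}
{\sc M.~Winkler}, {\em A critical blow-up exponent for flux limitation in a Keller--Segel system}, arXiv:2010.01553.

\end{thebibliography}
\end{document}
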